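\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\Imag}{\operatorname{Im}}

\title{Constant terms of Laurent polynomials and sums of squares:\\
Sturmfels's conjecture for zeros in a half-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that if a Laurent polynomial $f$ has poles at $0$ and $\infty$, and if its zeros lie in a closed half-plane bounded by a line through the origin, then \emph{$f$ or $f^2$ has a non-zero constant term}. The half-plane cannot be replaced by a wider sector. As a consequence, Sturmfels's conjecture (one of the first $m+n$ powers has a non-zero constant term, $m$ and $n$ being the orders of the two poles) holds for every $z^{-m}g(z^d)$ such that the zeros of $g$ lie in such a half-plane. This covers, for all $m$ and $n$, every $g$ with at most two distinct zeros, and in particular the trinomials $z^{-m}+az^{(n-m)/2}+z^n$, on which the conjectured bound is attained. The proof rests on an explicit \emph{sum of squares} identity, which gives a sharp inequality of Newton type for real-rooted polynomials. We illustrate it on Krawtchouk, Legendre and Hermite polynomials. The conjecture is not proved in general.
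\end{abstract}

\section{Introduction}

Let
\begin{equation}\label{f}
f(z)=c_{-m}z^{-m}+\cdots+c_nz^n,\qquad m,n\geq1,\qquad c_{-m}c_n\neq0,
\end{equation}
be a Laurent polynomial with complex coefficients, and let $\ct$ denote the constant term. When the coefficients are non-negative, $\ct f^k$ is a weighted count of closed walks, and one sees at once whether it vanishes. With complex coefficients there is cancellation, and it is already a theorem, due to Duistermaat and van der Kallen~\cite{DvdK}, that the numbers $\ct f^k$, $k\geq1$, are not all zero. Their proof looks at the singularities of the algebraic function $\sum_k \ct (f^k)\,t^k$, and it does not say how long one has to wait. Sturmfels~\cite{Stu} asked for an effective version. The expected answer, recorded by Erman, Smith and V\'arilly-Alvarado~\cite{ESV}, is the following.

\medskip\noindent
\textbf{Sturmfels's conjecture.} \emph{At least one of $\ct f,\ \ct f^2,\ \ldots,\ \ct f^{m+n}$ is non-zero.}

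\medskip
The bound is the one suggested by counting parameters\footnote{Rescaling $f$ and $z$ leaves $m+n-1$ free coefficients.}, and $z^{-m}+z^n$ attains it when $m$ and $n$ are coprime. The closest earlier work known to us is~\cite{ESV}. It shows that the degree of the system formed by the first $m+n-1$ equations, provided this system is zero-dimensional, is an Eulerian number, and it also considers the \emph{sparse} families $z^{-m}g(z^d)$. That count does not tell whether the next constant term vanishes at the solutions. The difficulty is present as soon as $g$ is quadratic. The conjecture then says that two hypergeometric polynomials, of arbitrarily large degrees, have no common root.

In this paper we look at the \emph{zeros} of $f$ instead of its coefficients. If they lie in an \emph{open} half-plane bounded by a line through the origin, then $\ct f\neq0$. This is a classical consequence of the Gauss--Lucas theorem\footnote{It is the half-plane property of the elementary symmetric functions, see~\cite{COSW}.}. The situation changes on the boundary: when the zeros lie on the line itself, on both sides of the origin, $\ct f$ vanishes along hypersurfaces. We will show that $\ct f^2$ is then, up to a non-zero factor, a strictly positive sum of squares. This gives the conjecture for all $z^{-m}g(z^d)$ such that the origin is not interior to the convex hull of the zeros of $g$, with no restriction on $m$, $n$ or $d$ (Theorem~\ref{sparse}).

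Let us say plainly that \emph{this falls short of the full conjecture}. We do not treat the case where the zeros of $g$ surround the origin.

The sum of squares is obtained by expanding products of two elementary symmetric functions in monomials of degree at most two in each variable. This expansion is standard, and Br\"and\'en~\cite{Bra} used it to study quadratic expressions in the coefficients of real-rooted polynomials. We have not met the resulting identity (Theorem~\ref{identity}), nor the inequality it implies, in the literature. We first display it on the two smallest cases, where it can be checked by hand, and then prove it in general.

\section{A few reminders on constant terms}

\subsection{Constant terms as symmetric functions}

Put $N=m+n$, and factor (\ref{f}) as
\begin{equation}\label{factor}
f(z)=c\,z^{-m}\prod_{i=1}^N(1+x_iz),\qquad c\neq0,\quad x_i\neq0 .
\end{equation}
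Let $e_k(x)$ be the $k$-th elementary symmetric function of $x=(x_1,\ldots,x_N)$, and let $(x,x)$ be the list of length $2N$ in which every $x_i$ is repeated. Then
\begin{equation}\label{ct12}
\ct f=c\,e_m(x),\qquad \ct f^2=c^2\,e_{2m}(x,x).
\end{equation}

Throughout, a \emph{half-plane} means a closed half-plane bounded by a line through the origin. The zeros of $f$ are the numbers $-1/x_i$, so they lie in a half-plane if and only if the $x_i$ do. Replacing $f(z)$ by $f(\omega z)$, with $\omega\neq0$, changes none of the constant terms $\ct f^k$, and it multiplies every $x_i$ by $\omega$. We are therefore free to choose the half-plane.

\subsection{What the first constant term says about the zeros}

The following lemma is classical. We recall its proof because we need the boundary case.

\begin{lemma}\label{GL}
Let $x_1,\ldots,x_N$ be non-zero complex numbers with $\Imag x_i\geq0$, and let $0\leq m\leq N$. If $e_m(x)=0$, then all the $x_i$ are real.
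\end{lemma}

\begin{proof}
Suppose that some $x_i$ is not real, and put $p(u)=\prod_i(u+x_i)$. Since $p^{(N-m)}(0)=(N-m)!\,e_m(x)$, it is enough to show that $p^{(j)}(0)\neq0$ for $0\leq j\leq N$. This holds for $j=0$.

Assume that it holds for some $j<N$. By the Gauss--Lucas theorem, the zeros $\rho$ of $p^{(j)}$ satisfy $\Imag\rho\leq0$. Their mean equals the mean of the zeros of $p$, which has negative imaginary part. Hence at least one of them is not real, and
\[
\Imag\frac{p^{(j+1)}(0)}{p^{(j)}(0)}
=\sum_\rho\Imag\Bigl(-\frac1\rho\Bigr)
=\sum_\rho\frac{\Imag\rho}{|\rho|^2}<0 .
\]
Thus $p^{(j+1)}(0)\neq0$.
\end{proof}

It remains to understand $e_{2m}(x,x)$ for \emph{real} $x$ on the hypersurface $e_m(x)=0$.

\section{The second constant term as a sum of squares}

\subsection{The cases $m=1$ and $m=2$}

For $m=1$, one has $e_2(x,x)=2e_2+e_1^2$, that is,
\[
\frac12\,e_2(x,x)=e_1^2-\frac12\sum_i x_i^2 .
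\]
This is negative when $x$ is real and non-zero and $e_1=0$.

For $m=2$, one has $e_4(x,x)=e_2^2+2e_1e_3+2e_4$. When $e_2=0$, Newton's inequality gives $e_1e_3\leq0$, but it says nothing about the sign of $e_4$. The sum is nevertheless negative, because
\begin{equation}\label{m2}
\frac38\,e_4(x,x)=e_2^2-\frac14\sum_i x_i^2\,(e_1-x_i)^2-\frac18\sum_{i<j}x_i^2x_j^2 .
\end{equation}
For instance, $x=(1,1,1,-1)$ has $e_2=0$ and $e_4(x,x)=-10$, and (\ref{m2}) reads $-15/4=-3-3/4$.

In both formulas the subtracted squares are obtained in the same way: one removes some of the variables, and takes an elementary symmetric function of the remaining ones.

\subsection{The identity for any $m$}

For a subset $S$ of $\{1,\ldots,N\}$, write $x_S=\prod_{i\in S}x_i$, and let $x\setminus S$ be the list of the $x_i$ with $i\notin S$. For $0\leq t\leq m$, put
\begin{equation}\label{Q}
Q_t(x)=\sum_{|S|=t}x_S^2\;e_{m-t}(x\setminus S)^2 .
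\end{equation}
Thus $Q_0=e_m(x)^2$ and $Q_m=e_m(x_1^2,\ldots,x_N^2)$. We also need the \emph{positive} numbers $w_t$ defined by
\begin{equation}\label{w}
1-\sqrt{1-u}=\sum_{t\geq1}w_tu^t=\frac u2+\frac{u^2}8+\frac{u^3}{16}+\frac{5u^4}{128}+\cdots .
\end{equation}

\begin{theorem}\label{identity}
For all $N\geq m\geq1$, one has the polynomial identity
\begin{equation}\label{SOS}
\frac1{4^m}\binom{2m}{m}\,e_{2m}(x,x)
=e_m(x)^2-\sum_{t=1}^m\frac{w_t}{\binom mt}\,Q_t(x).
\end{equation}
\end{theorem}

\begin{proof}
For $0\leq j\leq m$, let
\[
\sigma_j=\sum_{U,V}x_U^2\,x_V ,
\]
where the sum runs over the pairs of disjoint subsets with $|U|=m-j$ and $|V|=2j$. We expand both sides of (\ref{SOS}) in the $\sigma_j$.

The number $e_{2m}(x,x)$ is the coefficient of $z^{2m}$ in $\prod_i(1+2x_iz+x_i^2z^2)$. Therefore
\begin{equation}\label{left}
e_{2m}(x,x)=\sum_{j=0}^m4^j\sigma_j .
\end{equation}

Next, $Q_t$ is the sum of the monomials $x_S^2\,x_T\,x_{T'}$, where $|S|=t$ and where $T$ and $T'$ are subsets of size $m-t$ disjoint from $S$. Such a monomial equals $x_U^2x_V$, with $U=S\cup(T\cap T')$ and $V$ the symmetric difference of $T$ and $T'$. If $|T\setminus T'|=j$, then $|V|=2j$ and $|U|=m-j$. Conversely, given such $U$ and $V$, a triple $(S,T,T')$ is obtained by choosing $S$ inside $U$ and the $j$-element set $T\setminus T'$ inside $V$. Hence
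\begin{equation}\label{right}
Q_t=\sum_{j=0}^m\binom{m-j}{t}\binom{2j}{j}\,\sigma_j .
\end{equation}

By (\ref{left}) and (\ref{right}), the coefficients of $\sigma_j$ on the two sides of (\ref{SOS}) agree provided that
\begin{equation}\label{sum}
1-\sum_{t=1}^{m-j}w_t\,\frac{\binom{m-j}{t}}{\binom mt}
=\frac{4^{-m}\binom{2m}{m}}{4^{-j}\binom{2j}{j}},
\qquad 0\leq j\leq m .
\end{equation}
This is an instance of the Chu--Vandermonde summation. The verification is in Appendix~\ref{CV}.
\end{proof}

\subsection{An inequality of Newton type}

For real $x$ all the $Q_t$ are non-negative. Keeping only the last one gives the following.

\begin{corollary}\label{ineq}
For real $x_1,\ldots,x_N$ and $1\leq m\leq N$,
\begin{equation}\label{Newton}
\frac1{4^m}\binom{2m}{m}\,e_{2m}(x,x)\;\leq\;e_m(x)^2-w_m\,e_m(x_1^2,\ldots,x_N^2).
\end{equation}
In particular, if the $x_i$ are non-zero and $e_m(x)=0$, then $e_{2m}(x,x)<0$.
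\end{corollary}

\noindent\textbf{Remark.} The factor $4^{-m}\binom{2m}{m}$ cannot be replaced by a larger one independent of $N$. Indeed, take $x_i=1/N$ and let $N\to\infty$. Then $e_m(x)\to1/m!$ and $e_{2m}(x,x)\to4^m/(2m)!$, while $e_m(x_1^2,\ldots,x_N^2)\to0$. Both sides of (\ref{Newton}) tend to $1/m!^2$.

\section{Sturmfels's conjecture for zeros in a half-plane}

\subsection{Two powers are enough}

\begin{theorem}\label{main}
Let $f$ be as in (\ref{f}), and suppose that its zeros lie in a half-plane. Then $\ct f\neq0$ or $\ct f^2\neq0$.
\end{theorem}

\begin{proof}
Write $f$ in the form (\ref{factor}). After a rotation of $z$, we may assume that $\Imag x_i\geq0$ for all $i$. Suppose that $\ct f=0$. Then $e_m(x)=0$ by (\ref{ct12}), so all the $x_i$ are real by Lemma~\ref{GL}. Corollary~\ref{ineq} gives $e_{2m}(x,x)<0$. By (\ref{ct12}) again, $\ct f^2\neq0$.
\end{proof}

Since $m+n\geq2$, these Laurent polynomials satisfy Sturmfels's conjecture. The powers of $f$ have the same zeros as $f$, so the theorem applies to them too: \emph{for no $k\geq1$ do $\ct f^k$ and $\ct f^{2k}$ both vanish}.

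\subsection{Sparse Laurent polynomials}

The bound $m+n$ becomes relevant for sparse Laurent polynomials, most of whose powers have no constant term for arithmetic reasons.

\begin{theorem}\label{sparse}
Let $f(z)=z^{-m}g(z^d)$, where $g$ is a polynomial of degree $r$ with $g(0)\neq0$, and where $m\geq1$ and $n=rd-m\geq1$. Put $d'=d/\gcd(m,d)$. If the zeros of $g$ lie in a half-plane, then
\[
\ct f^{d'}\neq0\qquad\text{or}\qquad\ct f^{2d'}\neq0,
\]
and Sturmfels's conjecture holds for $f$.
\end{theorem}

\begin{proof}
Put $m'=m/\gcd(m,d)$ and $F(y)=y^{-m'}g(y)^{d'}$. Since $md'=m'd$, we have $f(z)^{d'}=F(z^d)$. Consequently
\[
\ct f^{kd'}=\ct F^k\qquad(k\geq1).
\]
The inequalities $0<m<rd$ give $0<m'<rd'$, so $F$ has poles at $0$ and $\infty$. Its zeros are those of $g$. Theorem~\ref{main}, applied to $F$, gives the first assertion.

If $r\geq2$, then $2d'\leq rd=m+n$, which proves the conjecture for $f$. If $r=1$, write $g=g_0+g_1y$. Then $\ct f^{d'}=\binom{d'}{m'}g_0^{d'-m'}g_1^{m'}\neq0$, and $d'\leq d=m+n$.
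\end{proof}

Two non-zero complex numbers always lie in a common half-plane. This gives families on which \emph{no condition on the position of the zeros} remains.

\begin{corollary}\label{two}
Sturmfels's conjecture holds for every Laurent polynomial (\ref{f}) of the form
\[
c\,z^{-m}\,(1+\alpha z^d)^p\,(1+\beta z^d)^q,
\qquad c,\alpha,\beta\in\mathbb C^\times,
\]
with integers $p,q\geq0$ and $d\geq1$. In particular, whenever $m+n$ is even, it holds for
\begin{equation}\label{tri}
z^{-m}+a\,z^{(n-m)/2}+z^n,\qquad a\in\mathbb C .
\end{equation}
\end{corollary}

\noindent\textbf{Remark.} On the family (\ref{tri}) nothing can be gained on the conjectured bound. Suppose that $m$ and $n$ are odd and coprime, and put $d=(m+n)/2$. Then $\gcd(m,d)=1$, so $\ct f^k=0$ unless $d$ divides $k$. Moreover $\ct f^d$ is the coefficient of $y^m$ in $(1+ay+y^2)^d$, a polynomial in $a$ of degree $\min(m,n)$. At each of its roots, the first non-zero constant term occurs exactly at $k=m+n$.

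\section{Examples}

\subsection{A trinomial}

Take $m=3$ and $n=5$, so that $f=z^{-3}+az+z^5$ and $g=1+ay+y^2$. Among the first eight powers, only two can have a constant term:
\[
\ct f^4=4a^3+12a,\qquad \ct f^8=28a^6+280a^4+420a^2+56 .
\]
The first vanishes for $a=0$ and for $a^2=-3$. In both cases the zeros of $g$ lie on the imaginary axis, as Lemma~\ref{GL} requires. The second takes the values $56$ and $560$ there.

For $a=0$, a rotation turns $g^4$ into $(1-y^2)^4$, so that $x$ consists of four entries $1$ and four entries $-1$. One finds $e_6(x,x)=-56$, $Q_1=72$, $Q_2=48$ and $Q_3=56$. Identity (\ref{SOS}) reads
\[
-\frac{5}{16}\cdot56=-\frac{72}{6}-\frac{48}{24}-\frac{56}{16}.
\]

\subsection{Krawtchouk and Legendre polynomials}

Let $K_m(k;N)$ be the coefficient of $z^m$ in $(1-z)^k(1+z)^{N-k}$. For integers $0\leq k\leq N$ and $1\leq m\leq N$, Corollary~\ref{ineq} shows that
\[
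K_m(k;N)=0\quad\Longrightarrow\quad K_{2m}(2k;2N)<0 .
\]
Thus an integer zero of a Krawtchouk polynomial never survives the doubling of all three parameters.

Let now $P_d$ be the Legendre polynomial, let $0\leq \ell<d$, and let $s^2=\xi^2-1$. Laplace's integral for the associated Legendre functions can be written
\[
\ct\Bigl[y^{-\ell}\Bigl(\xi+\frac s2\,(y+y^{-1})\Bigr)^{d}\,\Bigr]
=\frac{d!}{(d+\ell)!}\;s^{\ell}\,P_d^{(\ell)}(\xi).
\]
For $\xi\neq\pm1$, the Laurent polynomial in brackets has poles at $0$ and $\infty$ and at most two distinct zeros. Its square corresponds to the parameters $(2d,2\ell)$. Since also $P_d^{(\ell)}(\pm1)\neq0$, Theorem~\ref{main} shows that \emph{$P_d^{(\ell)}$ and $P_{2d}^{(2\ell)}$ have no common zero}.

\subsection{Hermite polynomials}

Let $x$ consist of $L$ entries $\xi/L$, $L$ entries $1/\sqrt{2L}$ and $L$ entries $-1/\sqrt{2L}$, and let $L\to\infty$. The product $\prod_i(1+x_iz)$ tends to
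\[
e^{\xi z-z^2/2}=\sum_k \mathit{He}_k(\xi)\,\frac{z^k}{k!},
\]
and its square tends to $e^{2\xi z-z^2}=\sum_kH_k(\xi)z^k/k!$. Since $\sum x_i^2\to1$ and $\max|x_i|\to0$, the sum $Q_t$ tends to $\mathit{He}_{m-t}(\xi)^2/(t!\,(m-t)!^2)$. In the limit, (\ref{SOS}) relates the two usual normalisations of the Hermite polynomials:
\[
4^{-m}H_{2m}(\xi)=\mathit{He}_m(\xi)^2-\sum_{t=1}^m w_t\,\frac{m!}{(m-t)!}\,\mathit{He}_{m-t}(\xi)^2 .
\]

\section{Comments}

\subsection{The half-plane cannot be widened}

Let $q\geq1$ and $\delta=(2q+1)^{-1/2}$. Let $x$ consist of $q$ entries $1-\mathrm i\delta$, $q$ entries $-1-\mathrm i\delta$, and one entry $2q\,\mathrm i\delta$. Then
\[
\sum_i x_i=0,\qquad \sum_i x_i^2=2q(1-\delta^2)-4q^2\delta^2=0 .
\]
By the formula for $m=1$, the Laurent polynomial $f=z^{-1}\prod_i(1+x_iz)$ satisfies $\ct f=\ct f^2=0$. Its zeros lie in a sector of opening $\pi+2\arctan\delta$, and this opening tends to $\pi$ as $q\to\infty$. Hence Theorem~\ref{main} fails for every wider sector. Beyond the half-plane, higher powers of $f$ have to be used.

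\subsection{What remains open}

By Theorem~\ref{sparse}, if $z^{-m}g(z^d)$ is a counterexample to the conjecture, then the origin is interior to the convex hull of the zeros of $g$. In particular $g$ has at least three distinct zeros. Our argument does not reach this case, because the vanishing of the first constant term no longer forces the zeros onto a line, and the squares in (\ref{SOS}) then have no sign.

Some input from characteristic zero, such as the positivity used here, cannot be avoided. Appendix~\ref{47} shows that for $(m,n)=(2,3)$ the conjecture is true over $\mathbb C$ but false in characteristic $47$, a prime much larger than any exponent or power involved.

\section{Conclusion}

The constant terms of $f$ and $f^2$ are linked by the identity (\ref{SOS}), in which all the correction terms are squares with coefficients of the same sign. When the zeros lie in a half-plane, the vanishing of $\ct f$ makes these squares real, and $\ct f^2$ cannot vanish. This proves Sturmfels's conjecture on families where the orders of both poles are arbitrary and where the bound $m+n$ is attained. It does so without any estimate for the zeros of the hypergeometric polynomials involved. The first case left open by this method is that of a cubic $g$ whose three zeros surround the origin.

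\appendix

\section{Proof of the summation (\ref{sum})}\label{CV}

Write $(a)_t=a(a+1)\cdots(a+t-1)$, and put $s=m-j$, so that $0\leq s\leq m$. By (\ref{w}), we have $-w_t=(-\tfrac12)_t/t!$ for $t\geq1$. Also $\binom st\big/\binom mt=(-s)_t/(-m)_t$ for $0\leq t\leq s$. The left-hand side of (\ref{sum}) is therefore
\[
\sum_{t=0}^{s}\frac{(-s)_t\,(-\frac12)_t}{(-m)_t\;t!}.
\]
The Chu--Vandermonde formula states that
\[
\sum_{t=0}^{s}\frac{(-s)_t\,(b)_t}{(c)_t\;t!}=\frac{(c-b)_s}{(c)_s}
\qquad\text{whenever }(c)_s\neq0 .
\]
Here $b=-\frac12$ and $c=-m$, and $(-m)_s\neq0$ because $s\leq m$. We obtain
\[
\frac{(\frac12-m)_s}{(-m)_s}=\prod_{k=j+1}^{m}\frac{k-\frac12}{k}.
\]
Since $4^{-m}\binom{2m}{m}=\prod_{k=1}^m(k-\frac12)/k$, this is the right-hand side of (\ref{sum}).

\section{The case $(m,n)=(2,3)$}\label{47}

We work over an algebraically closed field of characteristic $0$ or at least $7$. After rescaling, and once $\ct f=0$ is imposed, we may take
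\[
f=z^{-2}+az^{-1}+bz+cz^2+z^3 .
\]
The equation $\ct f^2=0$ gives $c=-ab$. With this substitution,
\begin{align*}
\ct f^3&=3\,(2a+b^2-a^3b),\\
\ct f^4&=4\,(3b-3a^2b^2+a^3),\\
\ct f^5&=10\,(1-ab^3+a^4b^2).
\end{align*}
Suppose that $\ct f^3=\ct f^4=0$, and put $u=a^2b$. The first of these equations gives $\ct f^5=10\,(1+2u)$, which is non-zero if $a=0$.

If $a\neq0$, the two equations are equivalent to
\[
a^5(u-2)=u^2,\qquad a^5=3u(u-1).
\]
They force $u\neq0$ and $3u^2-10u+6=0$. Conversely, every root $u$ of this quadratic gives a solution. At $u=-\frac12$ the quadratic takes the value $47/4$. Hence the first five constant terms can vanish simultaneously in characteristic $47$, and they cannot in characteristic $0$.

\begin{thebibliography}{9}

\bibitem{DvdK}
Duistermaat J J and van der Kallen W 1998 Constant terms in powers of a Laurent polynomial \emph{Indag. Math. (N.S.)} \textbf{9} 221--231

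\bibitem{Stu}
Sturmfels B 2002 \emph{Solving Systems of Polynomial Equations} (CBMS Regional Conference Series in Mathematics vol 97) (Providence, RI: American Mathematical Society)

\bibitem{ESV}
Erman D, Smith G G and V\'arilly-Alvarado A 2011 Laurent polynomials and Eulerian numbers \emph{J. Combin. Theory Ser. A} \textbf{118} 396--402

\bibitem{COSW}
Choe Y-B, Oxley J G, Sokal A D and Wagner D G 2004 Homogeneous multivariate polynomials with the half-plane property \emph{Adv. in Appl. Math.} \textbf{32} 88--187

\bibitem{Bra}
Br\"and\'en P 2011 Iterated sequences and the geometry of zeros \emph{J. Reine Angew. Math.} \textbf{658} 115--131

\end{thebibliography}
\end{document}
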